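\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sq}{\subseteq}
\newcommand{\Mustata}{Musta\c{t}\u{a}}
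\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Roots}{Roots}
\DeclareMathOperator{\lct}{lct}
\setlist[enumerate]{itemsep=2pt, topsep=2pt, label=(\roman*)}

\begin{document}
\title{Bernstein-Sato roots for monomial ideals at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quinlan-Gallego proved that, for large $p$, the Bernstein-Sato roots of a monomial ideal in characteristic $p$ are the roots of its Bernstein-Sato polynomial. We determine them for every prime. They are always roots of the Bernstein-Sato polynomial, and finite groups attached to the Newton polyhedron decide which roots occur. For ideals in $n$ variables generated in degrees at most $d$, all roots occur when $p>d^n$, all $p$-integral roots occur when $p>d^{n-1}$, and both bounds are asymptotically sharp. We also prove existence of the Bernstein-Sato polynomial, the containment for all $p$, and equality outside an explicit finite set of primes, for monomial ideals in any monomial quotient of an affine semigroup ring.
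\end{abstract}

\section{Introduction}

Let $\fa$ be a nonzero ideal of $\Z[x_1,\dots,x_n]$. Budur, \Mustata\ and Saito \cite{BMSa} attach to its extension to $\C[x_1,\dots,x_n]$ a Bernstein-Sato polynomial $b_\fa$. When $\fa=(f)$, this is the monic generator of the ideal of polynomials $b$ that occur in an equation
$$b(s)f^s=P(s)\cdot f^{s+1},$$
where $P(s)$ is a polynomial in $s$ whose coefficients are differential operators. The set $\Roots(\fa)$ of roots of $b_\fa$ consists of negative rational numbers, the largest being minus the log canonical threshold $\lct(\fa)$.

There is a parallel theory in characteristic $p$, started by \Mustata\ \cite{Mus} and Bitoun \cite{Bit} and extended to all ideals by Quinlan-Gallego \cite{QGa}. It attaches to the reduction $\fa_p$ a finite set $\BS(\fa_p)\sq\Z_{(p)}$ of Bernstein-Sato roots. Using \cite{BMSb}, Quinlan-Gallego showed that a monomial ideal satisfies
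\begin{equation}\label{eq-all}
\BS(\fa_p)=\Roots(\fa)
\end{equation}
for all sufficiently large $p$ \cite[Thm.~3.1]{QGb}. The proof requires $p$ to be invertible modulo an integer that comes from the minors of the matrix of exponents, and it gives neither inclusion at the other primes. In \cite[\S4]{QGb} he observed that two examples satisfy
\begin{equation}\label{eq-integral}
\BS(\fa_p)=\Roots(\fa)\cap\Z_{(p)}
\end{equation}
for every $p$, and remarked that he knew of no exception.

In this paper we compute $\BS(\fa_p)$ for every prime. Let $Q$ be a proper face of the Newton polyhedron of $\fa$ that lies in no coordinate hyperplane. Let $\Lambda_Q\sq\Z^n$ be the group generated by the $u\in Q$ with $x^u\in\fa$, and let $G_Q$ be the torsion subgroup of $\Z^n/\Lambda_Q$. Let $L_Q$ be the linear form on the span of $Q$ that equals $1$ on $Q$. Writing $\tau(u)=\max\{m: x^u\in\fa^m\}$ and $\one=(1,\dots,1)$, we attach to each coset $g\in G_Q$ the rational number
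$$\rho_Q(g):=\max\{\tau(y-\one)-L_Q(y): y\in g\cap\Z_{>0}^n\}.$$
These numbers are exactly the roots of $b_\fa$; this is a reformulation of \cite[Thm.~1.1]{BMSc}.

\begin{theorem*}[\ref{thm-formula}]
Let $\fa\sq\Z[x_1,\dots,x_n]$ be a nonzero proper monomial ideal and let $p$ be any prime. The Bernstein-Sato roots of $\fa_p$ are the numbers $\rho_Q(g)$, where $Q$ is as above and $g\in G_Q$ has order prime to $p$.
\end{theorem*}

Thus the inclusion $\sq$ in \eqref{eq-integral} always holds. The other inclusion can fail at any prime. For instance, all the roots of $b_\fa$ for $\fa=(x^{p+1},xy^p)$ lie in $\Z_{(p)}$, yet $p-1$ of them are missing from $\BS(\fa_p)$. We find the ranges of primes in which \eqref{eq-all} and \eqref{eq-integral} are guaranteed.

\begin{theorem*}[\ref{cor-bounds}, \ref{thm-sharp}]
Suppose that $\fa$ is generated by monomials of degree at most $d$ in $n$ variables. Then \eqref{eq-all} holds for $p>d^n$ and \eqref{eq-integral} holds for $p>d^{n-1}$. For each $n\geq2$, neither bound can be multiplied by a constant smaller than $1$, even if $d$ is assumed large. If $\fa$ is normal, then \eqref{eq-integral} holds for all $p$.
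\end{theorem*}

The comparison behind these results does not need a regular ambient ring. By a \emph{monomial ring} we mean the quotient of an affine semigroup ring over $\Z$ by a monomial ideal. Such a ring need not be normal, irreducible or reduced. In characteristic $p$ we use the Bernstein-Sato roots for singular rings defined by Jeffries, N\'u\~nez-Betancourt and Quinlan-Gallego \cite{JNQ}.

\begin{theorem*}[\ref{thm-main}]
Let $\fa$ be a monomial ideal in a monomial ring. Then $b_\fa$ exists and has rational roots. One has $\BS(\fa_p)\sq\Roots(\fa)$ for every prime $p$, with equality outside an explicit finite set of primes.
\end{theorem*}

For normal semigroup rings the existence of $b_\fa$ is known: Hsiao and Matusevich \cite{HM} reduce its computation to a polynomial ring, and direct summands are treated in \cite{AHJ}. All our comparisons concern sets of roots, without multiplicities.

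The method is to describe both sets of roots by one condition on the exponent $s$ in $f_1^{s_1}\cdots f_r^{s_r}$, with $s$ in $\C^r$ or in $\Z_p^r$. For polynomial rings over $\C$ this condition is that of \cite[\S3]{BMSb}. The use of locally constant $p$-adic functions in place of polynomials comes from \cite{Bit,JNQ} and, in several variables, from Tao, Xiao and Zuo \cite{TXZ}. Section \ref{scn-background} contains the definitions, and Section \ref{scn-main} proves the theorem on monomial rings. Section \ref{scn-poly} gives the formula and the bounds for polynomial rings, and Section \ref{scn-examples} contains examples.

We write $\N=\Z_{\geq0}$, and $\be_i$ for the standard basis vectors. For a vector $c$ we put $|c|=\sum_jc_j$ and $c^-=(\max\{-c_j,0\})_j$. Inequalities between vectors are coordinatewise, and $\binom sm=\prod_j\binom{s_j}{m_j}$.

\section{Background}\label{scn-background}

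\subsection{Monomial rings}\label{sub-rings}

Let $S\sq\Z^n$ be a finitely generated submonoid that generates $\Z^n$ as a group. A set $X\sq\Z^n$ is \emph{stable} if $X+S\sq X$. We fix a stable set $I\subsetneq S$, possibly empty, and put
$$R:=\Z[S]/(x^u:u\in I),\qquad T:=S\setminus I.$$
The $x^u$ with $u\in T$ form a basis of $R$, and we set $x^u=0$ in $R$ for $u\notin T$. We also fix $\fa=(f_1,\dots,f_r)$, where $f_j=x^{a_j}$ and $a_j\in T$. If $A$ is the matrix with columns $a_j$, then $f^k=x^{Ak}$ for $k\in\N^r$.

A \emph{face} of $S$ is its intersection with a face of the cone $\R_{\geq0}S$. Let $\sigma_1,\sigma_2,\dots$ be the primitive integral linear forms that define the facets of this cone. We use the following standard facts (see \cite[Ch.~7]{MS} for background).
\begin{enumerate}
\item The space $\Q F$ spanned by a face $F$ is cut out by the $\sigma_i$ that vanish on $F$, and $F=S\cap\Q F$.
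\item The smallest face $F(a)$ containing $a\in S$ consists of the $u\in S$ such that $ta-u\in S$ for some $t\in\N$. Hence, if $X$ is stable and $F\vee F'$ denotes the smallest face containing $F$ and $F'$,
$$X+\Z F(a)=X-\N a,\qquad X+\Z(F\vee F')=X-F-F'.$$
\item If $X'\sq X$ are stable subsets of a translate of $S$, then $X$ is a finite union of translates of $S$, and $X\setminus X'$ is a finite disjoint union of translates of faces. For the second statement, take a graded prime filtration of the $\C[S]$-module $\C[X]/\C[X']$.
\end{enumerate}

\subsection{Bernstein-Sato polynomials and Bernstein-Sato roots}

For $\Bbbk=\C$ or $\F_p$, let $D$ be the ring of $\Bbbk$-linear differential operators on $R_\Bbbk:=R\otimes\Bbbk$, in the sense of Grothendieck. A linear endomorphism lies in $D$ if and only if it is killed by a power of $[-,x^a]$ for each $a$ in a finite generating set of $S$. The ring $D$ is $\Z^n$-graded, and its elements extend uniquely to localizations.

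Over $\C$, consider the polynomials $b$ in one variable for which there are $P_c\in D[s_1,\dots,s_r]$, almost all zero, with
\begin{equation}\label{eq-functional}
b(|k|)f^k=\sum_{c\in\Z^r,\ |c|=1}\binom{k}{c^-}P_c(k)\cdot f^{k+c}\qquad\text{for all }k\in\N^r.
\end{equation}
A term with $k+c\notin\N^r$ has coefficient zero and is omitted. These polynomials form an ideal. If it is nonzero, its monic generator is the \emph{Bernstein-Sato polynomial} $b_\fa$. When $R$ is a domain, \eqref{eq-functional} is equivalent to the formal identity of \cite{BMSa,AHJ}, because $\N^r$ is Zariski dense. The definition refers to the monomials $f_j$, but Theorem \ref{thm-main} shows that $\Roots(\fa)$ does not depend on their choice.

Over $\F_p$, the ring $D$ is the increasing union of the graded subrings $D^{(e)}$ of endomorphisms that commute with all $p^e$-th powers. An integer $\nu\geq0$ is a \emph{differential jump of level $e$} if $\fa_p^\nu\not\sq D^{(e)}\cdot\fa_p^{\nu+1}$.

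\begin{definition}[\cite{JNQ}]
The set $\BS(\fa_p)$ of \emph{Bernstein-Sato roots} consists of the limits in $\Z_p$ of convergent sequences $(\nu_e)$, where $\nu_e$ is a differential jump of level $e$.
\end{definition}

For regular rings this agrees with the definition used in \cite{QGa,QGb}; see \cite{JNQ}.

\subsection{Regular functions}

To treat both characteristics at once, we let $(\K,\Bbbk)$ be either $(\C,\C)$ or $(\Z_p,\F_p)$. Closures are taken in the Zariski topology in the first case and in the $p$-adic topology in the second. A $\Bbbk$-valued function on a finite free $\K$-module, or on a translate of one, is \emph{regular} if it is polynomial in the first case and locally constant in the second.

Let $\Lambda$ be a lattice and write $\Delta_a\phi(u)=\phi(u+a)-\phi(u)$. A function $\Lambda\to\Bbbk$ extends to a regular function on $\Lambda\otimes\K$ if and only if it is killed by a power of $\Delta_a$ for each $a$ in a finite generating set. In characteristic $p$ this follows from $\Delta_a^{p^e}=\Delta_{p^ea}$. A translate of a submonoid that generates $\Lambda$ is dense in $\Lambda\otimes\K$, so a regular function is determined by its values there.

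\section{Main result}\label{scn-main}

We keep the notation of Section \ref{scn-background}.

\begin{theorem}\label{thm-main}
Let $\fa$ be a monomial ideal in the monomial ring $R$.
\begin{enumerate}
\item The polynomial $b_\fa$ exists and its roots are rational.
\item For every prime $p$ we have $\BS(\fa_p)\sq\Roots(\fa)$.
\item Equality holds if $p$ divides no nonzero minor of the matrix $(\sigma_i(a_j))$ and $\Z^n/\Z F$ has no $p$-torsion for any face $F$ of $S$.
\end{enumerate}
\end{theorem}

The first step is a local description of homogeneous differential operators. It builds on the descriptions for semigroup rings \cite{ST} and for monomial quotients of polynomial rings \cite{Tra}. The sets $\cP_\K(\beta)$ below are a variant of the sets $E_\tau(\beta)$ of Mutsumi Saito \cite{Sai}.

A \emph{flat} is a coset $C=u+\Z F$, where $u\in\Z^n$ and $F$ is a face of $S$. Its closure in $\K^n$ is $\overline C=u+\K F$. We call $C$ \emph{live} if it meets $S$ and does not meet $I$. The localization $R_F$ of $R_\Bbbk$ at the monomials of $F$ has as a basis the $x^u$ for which $u+\Z F$ is live. For $\beta\in\K^n$, let $\cP_\K(\beta)$ be the set of flats whose closure contains $\beta$.

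\begin{definition}
Let $v\in\Z^n$. A function $\theta:\cP_\K(\beta)\to\Bbbk$ is \emph{$v$-admissible} if
\begin{enumerate}[(a)]
\item $\theta(C)=0$ unless both $C$ and $C+v$ are live, and
\item $\theta(C)=\theta(C')$ whenever $C\sq C'$, the flat $C+v$ meets $S$, and $C'$ is live.
\end{enumerate}
\end{definition}

Let $\delta\in D$ have degree $-v$, and let $C$ be a coset of $\Z F$. If $C$ and $C+v$ are live, define $\phi_C:C\to\Bbbk$ by the equation $\delta(x^{u+v})=\phi_C(u)x^u$ in $R_F$. Otherwise put $\phi_C=0$. For $a\in F$, taking the commutator with $x^a$ has the effect of applying $\Delta_a$ to $\phi_C$. So $\phi_C$ extends to a regular function on $\overline C$, and we may define $\theta_\delta(C):=\phi_C(\beta)$ for $C\in\cP_\K(\beta)$.

\begin{proposition}\label{prop-operators}
As $\delta$ ranges over the operators of degree $-v$, the functions $\theta_\delta$ are exactly the $v$-admissible functions on $\cP_\K(\beta)$.
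\end{proposition}

\begin{proof}
The function $\theta_\delta$ satisfies (a) by definition. Let $C\sq C'$ be as in (b), with faces $F\sq F'$, and let $u\in C$. Then $x^{u+v}$ is an element of $R_F$, possibly zero, and $x^u\neq0$ in $R_{F'}$. Since $\delta$ commutes with $R_F\to R_{F'}$, we get $\phi_C(u)=\phi_{C'}(u)$. By density $\phi_C(\beta)=\phi_{C'}(\beta)$.

Conversely, let $\theta$ be $v$-admissible and put $Y=S-v$. Consider the finitely many stable sets $X+\Z F$, where $X\in\{S,I,I-v\}$ and $F$ is a face. Membership in these sets divides $Y$ into finitely many differences of stable sets. By \S\ref{sub-rings}(iii), $Y$ is therefore a finite disjoint union of pieces $u_i+F_i$, on each of which membership in every $X+\Z F$ is constant. Together with \S\ref{sub-rings}(ii), this gives, for all $X$ and $F$ as above,
\begin{equation}\label{eq-constant}
u\in X+\Z F\iff u\in X+\Z(F\vee F_i)\qquad\text{when }u\in u_i+F_i.
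\end{equation}
Put $C_i=u_i+\Z F_i$. Choose a regular function $h$ on $\K^n$ with $h(\beta)=1$ that vanishes on every $C_i\notin\cP_\K(\beta)$. Define $\phi:Y\to\Bbbk$ on the $i$-th piece to be $\theta(C_i)h$ if $C_i\in\cP_\K(\beta)$, and zero otherwise. By (a) and by \eqref{eq-constant} for the smallest face $F(0)$, we have $\phi(u)=0$ unless $u$ and $u+v$ lie in $T$. Define a linear endomorphism of $R_\Bbbk$ by
$$\delta(x^{u+v})=\phi(u)x^u\qquad(u\in Y).$$

We claim that if $a\in S$, $u\in Y$ and $u+\Z F(a)$ is live, then $\phi$ is a constant multiple of $h$ on the ray $u+\N a$. Take two points of the ray where $h\neq0$, lying in the pieces with indices $i$ and $i'$. Then $C_i$ and $C_{i'}$ belong to $\cP_\K(\beta)$. Both are contained in $C=u+\Z(F(a)\vee F_i\vee F_{i'})$, which is live by \eqref{eq-constant}, applied at each of the two points in turn. Now (b) gives $\theta(C_i)=\theta(C)=\theta(C_{i'})$, which proves the claim.

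Given $a\in S$, choose $m$ so that $\Delta_a^mh=0$ and $u+ma\in I$ for all $u\in Y\cap(I-\N a)$. This is possible because $Y\cap(I-\N a)$ is a finite union of translates of $S$. The $m$-fold commutator of $\delta$ with $x^a$ sends $x^{u+v}$ to $(\Delta_a^m\phi)(u)\,x^{u+ma}$. If $u+ma\notin T$, this is zero. If $u+ma\in T$, then $u+\Z F(a)$ is live by the choice of $m$, and $(\Delta_a^m\phi)(u)=0$ by the claim. Hence $\delta\in D$.

It remains to show that $\theta_\delta(C)=\theta(C)$ when $C\in\cP_\K(\beta)$ and $C+v$ are live. Let $F$ be the face of $C$. On $C\cap Y$ we have $\phi_C=\phi$. Suppose that $u\in C\cap Y$ lies in the $i$-th piece and $h(u)\neq0$. The flat $u+\Z(F\vee F_i)$ contains $C$ and $C_i$, and it is live by \eqref{eq-constant}. So $\theta(C_i)=\theta(C)$ by (b). Thus $\phi_C=\theta(C)h$ on $C\cap Y$. This set contains a translate of $F$, so it is dense in $\overline C$, and $\phi_C(\beta)=\theta(C)$.
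\end{proof}

We now attach a flat to each exponent $s\in\K^r$. Put
$$J(s):=\{j:s_j\in\N\},\qquad C(s):=\sum_{j\in J(s)}s_ja_j+\Z F\Big(\sum_{j\notin J(s)}a_j\Big),$$
so that $C(s)\in\cP_\K(As)$. A \emph{move at $s$} is a vector $c\in\Z^r$ with $|c|=1$ and $s_j+c_j\geq0$ for all $j\in J(s)$. These inequalities say exactly that $\binom{s}{c^-}\neq0$ in $\K$.

\begin{definition}
An exponent $s\in\K^r$ is \emph{critical} if $C(s)$ is live and, for every move $c$ at $s$, every $Ac$-admissible function on $\cP_\K(As)$ vanishes at $C(s)$. We write $V(\K)$ for the set of critical exponents.
\end{definition}

\begin{proposition}\label{prop-critical}
\leavevmode
\begin{enumerate}
\item The set $V(\C)$ is the zero set of an ideal $\fJ\sq\C[s_1,\dots,s_r]$ such that $b$ satisfies an equation \eqref{eq-functional} if and only if $b(|s|)\in\fJ$.
\item For every prime $p$ we have $\BS(\fa_p)=\{|s|:s\in V(\Z_p)\}$.
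\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z\sq\K^r$ be the closure of $\{k\in\N^r:f^k\neq0\}$. For $s\in\K^r$, let $N(s)$ be the set of $k\in\N^r$ with $k_j=s_j$ for all $j\in J(s)$. Its closure contains $s$. By \S\ref{sub-rings}(ii), $C(s)$ is live if and only if $f^k\neq0$ for all $k\in N(s)$, and in that case $s\in Z$. If instead $f^m=0$ for some $m\in N(s)$, then the $\K$-valued polynomial function $\binom{\cdot}{m}$ vanishes on $Z$ but not at $s$. Hence $C(s)$ is live if and only if $s\in Z$.

Let $|c|=1$ and let $\delta\in D$ have degree $-Ac$. For $m\in\N^r$, let $\delta_m$ be obtained from $\delta$ by applying $[-,f_j]$ exactly $m_j$ times for each $j$. By degree, $\delta_m(f^{c+c^-})=\lambda_mf^{m+c^-}$ for some $\lambda_m\in\Bbbk$, and we take $\lambda_m=0$ when this element is zero. The identity $\delta\circ f^l=\sum_m\binom lmf^{l-m}\delta_m$, with $l=k-c^-$, gives
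$$\delta(f^{k+c})=\psi_{c,\delta}(k)f^k\quad\text{for }k\geq c^-,\qquad\text{where }\psi_{c,\delta}(s):=\sum_m\lambda_m\binom{s-c^-}{m}.$$
The sum is finite, so $\psi_{c,\delta}:\K^r\to\Bbbk$ is regular. If $\delta\in D^{(e)}$, then $\lambda_m=0$ unless all $m_j<p^e$, and so $\psi_{c,\delta}(s)$ depends only on $s$ modulo $p^e$.

Suppose that $s\in Z$ and that $c$ is a move at $s$. Then $\psi_{c,\delta}(k)=\phi_{C(s)}(Ak)$ for all $k\in N(s)$ with $k\geq c^-$. These $k$ are dense in the closure of $N(s)$, so $\psi_{c,\delta}(s)=\phi_{C(s)}(As)$. By Proposition \ref{prop-operators},
\begin{equation}\label{eq-V}
V(\K)=\{s\in Z:\psi_{c,\delta}(s)=0\text{ for all moves $c$ at $s$ and all $\delta$ of degree }-Ac\}.
\end{equation}

For (i), let $\fJ$ be generated by the ideal of $Z$ and all the polynomials $\binom{s}{c^-}\psi_{c,\delta}(s)$. Its zero set is $V(\C)$ by \eqref{eq-V}. In \eqref{eq-functional} we may replace $P_c$ by its component of degree $-Ac$. The existence of such an equation then says precisely that $b(|s|)\in\fJ$.

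For (ii), let $\nu_e$ be differential jumps of level $e$ converging to $\alpha$. Choose $k_e\in\N^r$ with $|k_e|=\nu_e$ and $f^{k_e}\notin D^{(e)}\cdot\fa_p^{\nu_e+1}$. After passing to a subsequence, $k_e$ converges to some $s\in Z$ with $|s|=\alpha$. Let $c$ be a move at $s$ and let $\delta$ have degree $-Ac$. For large $e$ we have $\delta\in D^{(e)}$ and, by continuity, $\binom{k_e}{c^-}\neq0$ in $\Z_p$, that is, $k_e\geq c^-$. The choice of $k_e$ then forces $\psi_{c,\delta}(k_e)=0$. Hence $\psi_{c,\delta}(s)=0$, and $s$ is critical.

Conversely, let $s$ be critical. Given $e$, choose $k\in N(s)$ with $k\equiv s\bmod p^e$, so that $f^k\neq0$. Suppose that $f^k\in D^{(e)}\cdot\fa_p^{|k|+1}$. By homogeneity there are $c$ with $|c|=1$ and $k+c\geq0$, and $\delta\in D^{(e)}$ of degree $-Ac$, such that $\psi_{c,\delta}(k)\neq0$. But $c$ is a move at $s$ and $\psi_{c,\delta}(s)=\psi_{c,\delta}(k)$, which contradicts \eqref{eq-V}. So $|k|$ is a differential jump of level $e$ congruent to $|s|$ modulo $p^e$, and $|s|\in\BS(\fa_p)$.
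\end{proof}

\begin{example}\label{ex-domain}
Suppose that $I=\emptyset$. Then $s$ is critical if and only if, for every move $c$ at $s$, some $C\in\cP_\K(As)$ misses $S$ while $C+Ac$ meets $S$. Indeed, $C(s)+Ac$ meets $S$ and the flat $\Z^n$ is live. So if such a $C$ exists, every admissible $\theta$ has $\theta(C(s))=\theta(\Z^n)=\theta(C)=0$. If none exists, the indicator function of the flats $C$ for which $C+Ac$ meets $S$ is admissible and equals $1$ at $C(s)$.

Now let $S=\N^n$. Write $\ell_i(s)=(As)_i$ and $B(s)=\{i:\ell_i(s)\in\Z_{<0}\}$. A flat is obtained by fixing some coordinates, so $s$ is critical if and only if no $c\in\Z^r$ satisfies
\begin{equation}\label{eq-system}
|c|\geq1,\qquad s_j+c_j\geq0\ \ (j\in J(s)),\qquad \ell_i(s+c)\leq-1\ \ (i\in B(s)).
\end{equation}
We may write $|c|\geq1$ in place of $|c|=1$ because lowering a positive entry of $c$ by one preserves the other inequalities. Over $\C$ this is the condition of \cite[\S3]{BMSb}.
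\end{example}

The next lemma adapts the proof of the existence of $b_\fa$ in \cite[\S3]{BMSb}. Let $\cL$ be the finite set of linear forms $s\mapsto s_j$ and $s\mapsto\sigma_i(As)$. For $s\in\C^r$, let $\cL_s\sq\cL$ consist of the forms that take an integer value at $s$, and put
$$\Gamma_s:=\{s'\in\C^r:\ell(s')=\ell(s)\text{ for all }\ell\in\cL_s\}.$$

\begin{lemma}\label{lem-linear}
If $s\in V(\C)$, then $\Gamma_s\sq V(\C)$ and $|s'|=|s|$ for all $s'\in\Gamma_s$.
\end{lemma}

\begin{proof}
A flat $u+\Z F$ lies in $\cP_\C(As)$ if and only if $\sigma_i(As)=\sigma_i(u)$ for all $\sigma_i$ that vanish on $F$. Hence $\cP_\C(As)$, $C(s)$ and the moves at $s$ depend only on $\cL_s$ and on the values of its members at $s$. These data are the same at all points of $\Gamma_s$ outside countably many proper affine subspaces. Since $V(\C)$ is closed, it contains $\Gamma_s$.

Suppose that $|\cdot|$ is not constant on $\Gamma_s$. Then some $c\in\Z^r$ with $|c|\geq1$ is killed by all of $\cL_s$. If $u+\Z F\in\cP_\C(As)$, then $Ac\in\Q F$ by \S\ref{sub-rings}(i). After replacing $c$ by a positive multiple, we have $C+Ac=C$ for all $C\in\cP_\C(As)$. Choose $j$ with $c_j\neq0$, and put $t=|c|-1$ and $c'=c-t\be_j$. The entries of $c$ indexed by $J(s)$ vanish. So $j\notin J(s)$ and $c'$ is a move at $s$. Moreover $C+Ac'=C-ta_j$ for all $C\in\cP_\C(As)$.

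Let $\theta(C)=1$ if $C$ and $C-ta_j$ are live, and $\theta(C)=0$ otherwise. If $C\sq C'$, the flat $C-ta_j$ meets $S$ and $C'$ is live, then all four flats $C$, $C'$, $C-ta_j$, $C'-ta_j$ are live, because $S$ and $I$ are stable. Thus $\theta$ is $Ac'$-admissible. But $C(s)-ta_j=C(s)$ is live, so $\theta(C(s))=1$. This contradicts $s\in V(\C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Each $\Gamma_s$ is defined by linear equations over $\Z$, so it has a rational point. By Lemma \ref{lem-linear}, the constructible set $\{|s|:s\in V(\C)\}$ is contained in $\Q$, and hence is finite. Let $b_0$ be the monic polynomial with these numbers as simple roots. By the Nullstellensatz, a power of $b_0(|s|)$ lies in $\fJ$. So $b_\fa$ exists and divides a power of $b_0$. As $b_\fa(|s|)$ vanishes on $V(\C)$, we obtain
\begin{equation}\label{eq-roots}
\Roots(\fa)=\{|s|:s\in V(\C)\}.
\end{equation}
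This proves (i).

Fix a field embedding $\Q_p\to\C$ and let $s\in\Z_p^r$. The flat $C(s)$ and the moves at $s$ are the same over $\Z_p$ and over $\C$, while $\cP_{\Z_p}(As)\sq\cP_\C(As)$. If $\theta$ is admissible, then so is the indicator function of its support, with values in either field, and so is the restriction of that function to the smaller set of flats. Therefore $V(\Z_p)\sq V(\C)$. Part (ii) now follows from \eqref{eq-roots} and Proposition \ref{prop-critical}.

Suppose that no $\Z^n/\Z F$ has $p$-torsion. Then $\C F\cap\Z_p^n=\Q_pF\cap\Z_p^n=\Z_pF$ for every face $F$. So the two sets of flats are equal, and the same argument gives
\begin{equation}\label{eq-points}
V(\Z_p)=V(\C)\cap\Z_p^r.
\end{equation}
Let $s\in V(\C)$. The space $\Gamma_s$ is defined by a linearly independent subset of $\cL_s$, with integers on the right-hand side. Up to sign, a nonzero maximal minor of this system is $1$ or a minor of $(\sigma_i(a_j))$. Under the hypotheses of (iii), Cramer's rule gives a point $s'\in\Gamma_s\cap\Z_{(p)}^r$. By Lemma \ref{lem-linear} and \eqref{eq-points}, $s'\in V(\Z_p)$ and $|s'|=|s|$. Hence $|s|\in\BS(\fa_p)$.
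\end{proof}

\section{The case of polynomial rings}\label{scn-poly}

In this section $\fa\sq\Z[x_1,\dots,x_n]$ is a nonzero proper monomial ideal with Newton polyhedron $P=\operatorname{conv}(a_1,\dots,a_r)+\R_{\geq0}^n$. The letter $Q$ always denotes a proper face of $P$ that lies in no coordinate hyperplane. We use the notation $\Lambda_Q$, $G_Q$, $\tau$ and $\rho_Q$ from the introduction.

Extend $L_Q$ to a rational linear form on $\R^n$ with $L_Q\geq1$ on $P$ and equality exactly on $Q$. Such a form exists because $Q$ contains a point with positive coordinates. Its coefficients are nonnegative. Put
$$J_Q:=\{j:L_Q(a_j)>1\},\qquad B_Q:=\{i:L_Q(\be_i)>0\}.$$
The group $\Lambda_Q$ is generated by the $a_j$ with $j\notin J_Q$ and the $\be_i$ with $i\notin B_Q$. The sum of these generators has positive coordinates, so every coset of $\Lambda_Q$ meets $\Z^n_{>0}$. Writing $u\in\N^n$ as $Ak+w$ with $k,w\geq0$ and $|k|=\tau(u)$, we see that
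\begin{equation}\label{eq-tau}
\tau(u)\leq L_Q(u),\quad\text{and equality implies }u\in\Lambda_Q.
\end{equation}
In particular the maximum defining $\rho_Q(g)$ exists. The form $L_Q$ induces a homomorphism $G_Q\to\Q/\Z$, which sends $g$ to the class of $-\rho_Q(g)$. We denote its kernel by $H_Q$.

\begin{theorem}\label{thm-formula}
We have $\Roots(\fa)=\bigcup_Q\rho_Q(G_Q)$ and, for every prime $p$,
$$\BS(\fa_p)=\bigcup_Q\{\rho_Q(g):g\in G_Q\text{ has order prime to }p\}.$$
\end{theorem}

As noted above, the first equality restates \cite[Thm.~1.1]{BMSc}. The proof below gives both at once. Call $s\in\Q^r$ \emph{$Q$-feasible} if $J_Q\sq J(s)$ and $B_Q\sq B(s)$. Call it \emph{$Q$-optimal} if, in addition, it maximizes $|\cdot|$ among the $Q$-feasible points of $s+\Z^r$.

\begin{lemma}\label{lem-optimal}
A point $s\in\Q^r$ lies in $V(\C)$ if and only if it is $Q$-optimal for some $Q$.
\end{lemma}

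\begin{proof}
If $s$ is $Q$-feasible and $c$ solves \eqref{eq-system}, then $s+c$ is $Q$-feasible and $|s+c|>|s|$. So $Q$-optimal points are critical.

Conversely, let $s$ be critical, and consider the rational cone
$$\{c:\ |c|\geq0,\quad c_j\geq0\ (j\in J(s)),\quad -\ell_i(c)\geq0\ (i\in B(s))\}.$$
Since \eqref{eq-system} has no solution, $|c|$ vanishes on this cone. Let $J\sq J(s)$ and $B\sq B(s)$ index the other defining forms that vanish on it. Choose an integral point $c^0$ of the cone at which all remaining forms are positive. By Farkas' lemma, the defining forms that vanish on the cone satisfy a linear relation with positive rational coefficients. Thus, identically in $c$,
$$|c|+\sum_{j\in J}\mu_jc_j=\sum_{i\in B}\lambda_i\ell_i(c),\qquad \mu_j,\lambda_i>0.$$
The form $L(u)=\sum_{i\in B}\lambda_iu_i$ then has $L(a_j)>1$ for $j\in J$ and $L(a_j)=1$ for $j\notin J$. In particular $B\neq\emptyset$. For each $i\in B$ we have $\ell_i(s)<0$, so some $a_j$ with $j\notin J$ has positive $i$-th coordinate. It follows that $Q=P\cap L^{-1}(1)$ is a nonempty proper face, not contained in $\{u_i=0\}$ for $i\in B$. For $i\notin B$ we have $Q+\be_i\sq Q$. So $Q$ lies in no coordinate hyperplane, and $J_Q=J$, $B_Q=B$.

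The point $s$ is $Q$-feasible. If $s+c$ were $Q$-feasible with $c\in\Z^r$ and $|c|\geq1$, then $c+tc^0$ would solve \eqref{eq-system} for large $t\in\N$. Hence $s$ is $Q$-optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-formula}]
For $S=\N^n$, equation \eqref{eq-points} holds for every $p$. A linear system over $\Z$ that is solvable over $\Z_p$ is solvable over $\Z_{(p)}$. By Proposition \ref{prop-critical}, Lemma \ref{lem-linear} and \eqref{eq-roots}, the sets $\Roots(\fa)$ and $\BS(\fa_p)$ are therefore equal to $\{|s|:s\in V(\C)\cap\A^r\}$, with $\A=\Q$ and $\A=\Z_{(p)}$ respectively. By Lemma \ref{lem-optimal}, it suffices to fix $Q$ and prove the following: the values of $|\cdot|$ at the $Q$-optimal points of $\A^r$ are the numbers $\rho_Q(g)$ for which the order of $g$ is a unit in $\A$.

Let $\Sigma$ be the group of $z\in\A^r$ with $z_j=0$ for $j\in J_Q$ and $\ell_i(z)\in\Z$ for $i\in B_Q$. Every $Q$-feasible point of $\A^r$ lies in $\Sigma+\Z^r$. Say that $y\in\Z^n$ \emph{matches} $z\in\Sigma$ if $y_i=-\ell_i(z)$ for all $i\in B_Q$. In this case
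$$L_Q(y)=-L_Q(Az)=-|z|.$$
Our generators of $\Lambda_Q$ show two things. First, $y$ matches some element of $\Sigma$ if and only if $y\in\A\Lambda_Q$, that is, if and only if the class of $y$ modulo $\Lambda_Q$ has finite order that is a unit in $\A$. Second, for fixed $z\in\Sigma$, the vectors that match some element of $\Sigma\cap(z+\Z^r)$ form a single coset $g$ of $\Lambda_Q$. It remains to show that, for such $z$ and $g$,
$$\max\{|s|:s\in z+\Z^r\text{ is $Q$-feasible}\}=\rho_Q(g).$$

Let $y\in g\cap\Z_{>0}^n$ match $z'\in\Sigma\cap(z+\Z^r)$. Choose $k\in\N^r$ with $Ak\leq y-\one$ and $|k|=\tau(y-\one)$. Then $s=z'+k$ is $Q$-feasible and $|s|=\tau(y-\one)-L_Q(y)$. This proves $\geq$.

Conversely, let $s\in z+\Z^r$ be $Q$-feasible. Let $k\in\N^r$ agree with $s$ on $J_Q$ and vanish elsewhere, so that $z'=s-k\in\Sigma$. Let $y$ match $z'$ and have $y_i=\ell_i(k)+1$ for $i\notin B_Q$. For $i\in B_Q$ we have $y_i=\ell_i(k)-\ell_i(s)\geq\ell_i(k)+1$. Hence $y\in g\cap\Z^n_{>0}$ and
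$$\tau(y-\one)-L_Q(y)\geq|k|+|z'|=|s|.$$
This proves $\leq$.
\end{proof}

Recall that $\fa$ is \emph{normal} if all its powers are integrally closed, that is, if $x^u\in\fa^m$ whenever $m\geq1$ and $u\in mP\cap\Z^n$.

\begin{corollary}\label{cor-bounds}
Suppose that the monomials $f_j$ have degree at most $d$.
\begin{enumerate}
\item If $p$ divides the order of no $G_Q$, then $\BS(\fa_p)=\Roots(\fa)$. This is the case when $p>d^n$.
\item If $p$ divides the order of no $H_Q$, then $\BS(\fa_p)=\Roots(\fa)\cap\Z_{(p)}$. This is the case when $p>d^{n-1}$, and for every $p$ when $\fa$ is normal.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim in (i) is immediate from Theorem \ref{thm-formula}. If an integer matrix has rank $t$, the order of the torsion subgroup of its cokernel divides each of its $t\times t$ minors. The generators of $\Lambda_Q$ have length at most $d$, so $\#G_Q\leq d^n$ by Hadamard's inequality.

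If $\rho_Q(g)\in\Z_{(p)}$, then $mg\in H_Q$ for some $m$ prime to $p$. This gives the first claim in (ii). Fix $a_{j_0}\in Q$. The group $\Lambda^0_Q:=\Lambda_Q\cap\ker L_Q$ has rank at most $n-1$, and is generated by the $a_j-a_{j_0}$ with $j\notin J_Q$ and the $\be_i$ with $i\notin B_Q$. Each element of $H_Q$ has a representative in $\ker L_Q$, so $H_Q$ is isomorphic to the torsion subgroup of $\Z^n/\Lambda_Q^0$. Take a nonzero minor of largest size in the matrix of these generators, and expand it along the columns $\be_i$. Its absolute value is $t!$ times the volume of a simplex in $\R^t$, for some $t\leq n-1$, whose vertices are coordinate projections of some of the $a_j$. This simplex lies in $\{u\in\R^t_{\geq0}:|u|\leq d\}$, so $\#H_Q\leq d^t\leq d^{n-1}$.

Finally, let $\fa$ be normal and $g\in H_Q$. Choose $y\in g$ that is a positive rational combination of the generators of $\Lambda_Q$. Then $m=L_Q(y)$ is a positive integer and $y\in mQ$, so $\tau(y)\geq m$. By \eqref{eq-tau}, $y\in\Lambda_Q$. Hence $H_Q=0$.
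\end{proof}

To prove that the bounds are sharp we need two more facts. The first concerns the largest root. By \cite{How}, $\lct(\fa)$ is the largest $\lambda$ with $\one\in\lambda P$. So \eqref{eq-tau} gives $\rho_Q(g)\leq-L_Q(\one)\leq-\lct(\fa)$, and
\begin{equation}\label{eq-lct}
\rho_Q(g)=-\lct(\fa)\iff \one\in\lct(\fa)\,Q\ \text{ and }\ \one\in g.
\end{equation}

The second is the equidistribution of Hecke points \cite{COU,GM}. For fixed $m\geq2$, the sublattices of $\Z^m$ of prime index $p$, rescaled by $p^{-1/m}$, become equidistributed in $\mathrm{SL}_m(\R)/\mathrm{SL}_m(\Z)$ as $p\to\infty$. We only use the following consequence, which is trivially true for $m=1$ as well: \emph{if $\Omega\sq\mathrm{SL}_m(\R)$ is open and nonempty, then $p^{1/m}\Omega$ contains an integer matrix for every large prime $p$.}

\begin{theorem}\label{thm-sharp}
Fix $n\geq2$ and $\varepsilon>0$. For every sufficiently large prime $p$ there are
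\begin{enumerate}
\item a monomial ideal $\fa$ in $n$ variables, generated in degrees at most $(1+\varepsilon)p^{1/n}$, with $\BS(\fa_p)\neq\Roots(\fa)$;
\item a monomial ideal $\fa$ in $n$ variables, generated in degrees at most $(1+\varepsilon)p^{1/(n-1)}$, for which the root $-\lct(\fa)$ lies in $\Z_{(p)}$ but not in $\BS(\fa_p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $\Omega\sq\mathrm{SL}_n(\R)$ consist of the matrices with positive entries and column sums below $1+\varepsilon$, for which the linear form equal to $1$ on all columns has coefficients in $(0,2)$. This open set is nonempty, since it contains the positive matrices near the identity. Take an integer matrix $A\in p^{1/n}\Omega$, and let its columns be the exponents of the generators of $\fa$. Their convex hull $Q$ is a facet of $P$, and $\#G_Q=\det A=p$. Hence $pL_Q(\be_1)\in\Z$, while $0<L_Q(\be_1)<2p^{-1/n}<1$ for large $p$. So the root $\rho_Q(\be_1+\Lambda_Q)$ is not in $\Z_{(p)}$.

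For (ii), put $t=p^{1/(n-1)}$ and $W=\{u\in\Z^n:|u|=0\}$. Error terms refer to $p\to\infty$. Apply the consequence above with $m=n-1$ to shrinking neighborhoods of the identity. We obtain vectors $v_j=t(\be_j-\be_n)+o(t)$ for $j<n$ that generate a subgroup $W'$ of index $p$ in $W$. Put $v_n=0$. Choose $w=t\be_n+o(t)$ in $\Z^n$ so that all coordinates of all the $w+v_j$ are at least $2$ and $d:=|w|$ is prime to $p$. Some $\be_i-\be_n$ lies outside $W'$, and we may assume that $p\nmid n$. After replacing $w$ by $w+\be_i-\be_n$ if necessary, we therefore have
$$d\one-nw\in W\setminus W'.$$

Let $\fa$ be generated by the monomials with exponents $a_j=w+v_j=t\be_j+o(t)$ for $1\leq j\leq n$. They all have degree $d=t+o(t)$, and the convex hull $Q$ of the $a_j$ is a facet of $P$. For large $p$ the point $\frac dn\one$ lies in the relative interior of $Q$. Thus $\lct(\fa)=n/d\in\Z_{(p)}$, and by \eqref{eq-lct} the root $-n/d$ arises only from the class of $\one$ in $G_Q$. Since $w\in\Lambda_Q$ and $\Lambda_Q\cap W=W'$, the class of $d\one$ has order $p$. So $p$ divides the order of the class of $\one$, and $-n/d\notin\BS(\fa_p)$ by Theorem \ref{thm-formula}.
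\end{proof}

\section{Examples in small characteristics}\label{scn-examples}

We close with three examples in which a root lying in $\Z_{(p)}$ is lost in characteristic $p$.

\paragraph{Example 1:} Let $\fa=(x_1^{d_1},\dots,x_n^{d_n})$. The only face to consider is the compact facet, and $G_Q=\prod_i\Z/d_i$. If $1\leq y_i\leq d_i$, then $\rho_Q$ sends the class of $y$ to $-\sum_iy_i/d_i$. Therefore
$$\BS(\fa_p)=\Big\{-\sum_i\frac{y_i}{d_i}:\ 1\leq y_i\leq d_i\ \text{ and }\ \frac{y_i}{d_i}\in\Z_{(p)}\text{ for all }i\Big\}.$$
This agrees with \cite[\S4]{QGb} for $(x_1^2,x_2^3)$, and it can also be deduced from the Thom-Sebastiani theorem of \cite{TXZ}. For $\fa=(x_1^p,x_2^p)$ we get $\BS(\fa_p)=\{-2\}$, although $-1$ is a root of $b_\fa$.

\paragraph{Example 2:} Let $\fa=(x^{p+1},xy^p)$. The vertex $(1,p)$ and the vertical edge have $G_Q=0$, and both contribute the root $-1$. For the compact edge $Q$ we have $L_Q(u)=|u|/(p+1)$. The group $G_Q$ is represented by the pairs $(i,j)$ with $1\leq i\leq p+1$ and $1\leq j\leq p$, and each pair minimizes $L_Q$ among the positive vectors of its class. Since both generators of $\fa$ lie on $Q$, the value of $\rho_Q$ on this class is $-(i+j)/(p+1)$. The class has order prime to $p$ exactly when $j=p$. Hence
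$$\Roots(\fa)=\Big\{-\frac m{p+1}:2\leq m\leq2p+1\Big\},\qquad \BS(\fa_p)=\Big\{-\frac m{p+1}:p+1\leq m\leq2p+1\Big\}.$$
So the denominators of the roots of $b_\fa$ do not reveal all the primes at which \eqref{eq-all} fails.

\paragraph{Example 3:} Let $R=\Z[x,xy,y^2]$ be the ring of the Whitney umbrella, and let $\fa=(x)$. The only nonzero minor of $(\sigma_i(a_j))$ is $1$. By Example \ref{ex-domain}, $s\in\K$ is critical when $(s,0)$ lies in the closure of a flat $C$ that misses $S$ while $C+(1,0)$ meets $S$. The maximal such flats are $\{-1\}\times2\Z$ and $\{0\}\times(1+2\Z)$. The first gives $s=-1$. The closure of the second contains $(0,0)$ unless $\K=\Z_2$. Therefore $\Roots(\fa)=\BS(\fa_p)=\{-1,0\}$ for odd $p$, while $\BS(\fa_2)=\{-1\}$. This shows that the hypothesis on torsion in Theorem \ref{thm-main}(iii) cannot be dropped.

\end{document}
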